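# Singularities in Collisions of Maximally Supersymmetric Plane Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collision of two Blau–Figueroa-O'Farrill–Hull–Papadopoulos (BFHP) waves in type IIB supergravity has so far been studied in an expansion around one wave front. We determine its outcome non-perturbatively. For any relative orientation of the two fluxes, the solution is smooth up to a space-like surface joining the two folds, and the square of the Riemann tensor diverges at every point of that surface. At both ends the Kasner exponents tend to those of the Schwarzschild interior. The divergence also holds everywhere for two Kowalski-Glikman waves in eleven dimensions, and for any two $SO(n)\times SO(n)$ symmetric waves in $2n+2\ge 6$ dimensions. We then let an arbitrary plane wave hit a conformally flat one, such as the BFHP wave. A curvature singularity forms whenever the exponent $\alpha$ of the incoming front is smaller than $D-2$, and an exact solution shows that a horizon can form at $\alpha=D-2$.

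## 1. Introduction

Colliding plane waves (CPW) are one of the few settings in which the mutual focusing of two gravitational fields can be followed to its end. In four dimensions, the end is a curvature singularity for the solutions of Khan and Penrose [1] and of Szekeres [2], but a smooth Killing horizon for that of Bell and Szekeres [3] (see [4] for a review). Focusing arguments [5] do not distinguish between these outcomes. Horizons are known to be exceptional among vacuum collisions [6, 7], but such genericity statements do not decide the fate of a given, highly symmetric pair of waves.

String theory singles out two such waves, the maximally supersymmetric BFHP wave of type IIB supergravity [8] and the Kowalski-Glikman (KG) wave in eleven dimensions [9]. Gutperle and Pioline [10] studied the collision of two aligned BFHP waves, and of their analogues in $2n+2$ dimensions, to fourth order around one front. They found curvature divergences near the folds and estimated their location. They conjectured that the singularities issuing from the two folds join up, and left open the cases of non-aligned polarizations and of eleven dimensions.

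Exact CPW with flux were later found by adding a dilaton or enlarging the metric ansatz [11, 12], and singularities were exhibited in these families. There the incoming profiles are dictated by the ansatz, and to our knowledge none is a pair of maximally supersymmetric waves. Arbitrary profiles can be treated when the equations are linear [6, 13]. In the non-linear four-dimensional problem they lead to integral equations [14], whose solutions are not explicit in general. Here we use inequalities instead of explicit solutions.

In section 2 we derive a comparison principle valid for all fields and polarizations, and describe the approach to the focusing surface. These tools are adapted from work on Gowdy space-times by Moncrief [15] and Ringström [16]. In section 3 we show that two BFHP or two KG waves, in any relative orientation, produce a curvature singularity along the whole focusing surface. This proves and extends the conjecture of [10] just quoted. We also obtain the exact critical exponent, and the Kasner exponents at the ends of the BFHP singularity. In section 4 we let an arbitrary wave hit a BFHP wave, and find a threshold which explains why four dimensions are special. Section 5 contains a discussion. Two longer arguments are given in Appendices A and B.

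## 2. Colliding plane waves with arbitrary polarization

### 2.1 Generalities

We treat three theories in dimension $D=d+2$ together: gravity with an $(n+1)$-form field strength and $d=2n$, as in [10], and the bosonic sectors of type IIB and eleven-dimensional supergravity. After absorbing constants and dilaton factors into the field strengths, the Einstein equations read

$$R_{\mu\nu}=S_{\mu\nu}\equiv\sum_F\Big[\frac1{p!}F_{\mu\cdots}F_\nu{}^{\cdots}-\frac pd\,g_{\mu\nu}\frac{F^2}{(p+1)!}\Big].\tag{2.1}$$

Here $F$ has rank $p+1$, and scalars count as $p=0$. The matter equations express $dF$ and $d{*F}$ as sums of wedge products of two field strengths or their duals, with constant coefficients.

We take

$$ds^2=-2e^{-M}du\,dv+\gamma_{ij}\,dx^idx^j,\qquad F=du\wedge F_u+dv\wedge F_v,\tag{2.2}$$

where all fields depend on $u,v$ only and $F_u,F_v$ are transverse $p$-forms. Define

$$\rho=\sqrt{\det\gamma},\qquad \chi_u=\tfrac12\gamma^{-1}\partial_u\gamma,\qquad \theta_u={\rm tr}\,\chi_u=\partial_u\log\rho,$$

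and let the shear $\sigma_u$ be the traceless part of $\chi_u$. We collect the shear and all fluxes into vectors

$$a=(\sigma_u,F_u,\dots),\qquad b=(\sigma_v,F_v,\dots),\qquad |a|^2={\rm tr}\,\sigma_u^2+\sum_F|F_u|^2 .$$

Components refer to the triangular orthonormal frame of $\gamma$, in which the rate of change of the frame is a fixed linear function of $\chi$.

Space-time is flat for $u,v<0$. The incoming waves provide $a(u,0)$ and $b(0,v)$, with $M=0$ on both axes. We assume that $a(u,0)$ is smooth for $u\ge0$ as long as $\rho>0$, and does not vanish identically near $u=0$. It may jump at $u=0$, which allows for impulsive waves and flux shocks. The expansion $\theta_u$ is continuous, as the junction conditions require [17]. We assume the same of the second wave.

### 2.2 Equations of motion

The transverse Einstein equations are

$$\partial_u(\rho\chi_v)+\partial_v(\rho\chi_u)=\rho\,e^{-M}S,\tag{2.3}$$

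where, in the orthonormal frame,

$$e^{-M}S_{ij}=-\sum_F\Big(\langle\iota_iF_u,\iota_jF_v\rangle+\langle\iota_jF_u,\iota_iF_v\rangle-\frac{2p}d\,\delta_{ij}\langle F_u,F_v\rangle\Big).\tag{2.4}$$

This matrix is traceless, so that $\partial_u\partial_v\rho=0$ and

$$\rho=1-r(u)-s(v),\qquad r(0)=s(0)=0 .$$

In the notation of [10], $f=\frac12-r$ and $g=\frac12-s$. The remaining Einstein equations are

$$\partial_u\theta_u+\theta_u\partial_uM+\theta_u^2/d+|a|^2=0,\tag{2.5}$$

its mirror image under $u\leftrightarrow v$, and

$$\partial_u\partial_vM=-(1-1/d)\,\theta_u\theta_v+\langle a,Lb\rangle .\tag{2.6}$$

The operator $L$ multiplies the shear by $1$ and each $p$-form by $1-2p/d$. Its eigenvalues lie in $(-1,1]$, and equal $1$ only on the shear and the scalars.

By (2.5), $r$ increases strictly for $u>0$ and reaches $1$ at a finite value of $u$, called the fold. The same holds for $s$. The interaction region is thus

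$$\mathcal F=\{r,s\ge0,\ \rho>0\}.$$

Its future boundary is the focusing surface $\Sigma=\{\rho=0,\ r,s>0\}$, which runs from one fold to the other.

We now combine (2.3) with the identity $\partial_v\chi_u-\partial_u\chi_v=2[\chi_u,\chi_v]$, and each matter equation with the corresponding Bianchi identity. For the five-form we take the self-dual and anti-self-dual parts of its Bianchi identity. The function $M$ drops out, and we obtain

$$\partial_va=-\tfrac12(\theta_va+\theta_uLb)+\Omega(b)\,a,\qquad 
\partial_ub=-\tfrac12(\theta_ub+\theta_vLa)+\tilde\Omega(a)\,b,\tag{2.7}$$

where the matrices $\Omega,\tilde\Omega$ are linear in their arguments, with constant coefficients. For a $p$-form, the terms containing $\theta$ follow from the pair

$$\partial_uF_v-\partial_vF_u+\tfrac pd(\theta_uF_v-\theta_vF_u)=\dots,\qquad
\partial_uF_v+\partial_vF_u+(1-\tfrac pd)(\theta_uF_v+\theta_vF_u)=\dots,$$

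where the dots are bilinear in $a$ and $b$.

The only further property we need is that $\Omega$ and $\tilde\Omega$ are antisymmetric. Equation (2.3) gives

$$\partial_v{\rm tr}\,\sigma_u^2=-\theta_v{\rm tr}\,\sigma_u^2-\theta_u{\rm tr}(\sigma_u\sigma_v)+e^{-M}{\rm tr}(\sigma_uS).$$

Conservation of the stress tensor, which follows from the matter equations in any metric, gives

$$\partial_vS_{uu}=-\theta_vS_{uu}-\theta_uS_{uv}-e^{-M}{\rm tr}(\sigma_uS),$$

with $S_{uu}=\sum|F_u|^2$ and $S_{uv}=\sum(1-2p/d)\langle F_u,F_v\rangle$. Adding the two,

$$\partial_v|a|^2=-\theta_v|a|^2-\theta_u\langle a,Lb\rangle .\tag{2.8}$$

This is an algebraic consequence of the equations, whatever the values of $a$ and $b$ at the given point. Hence $\langle a,\Omega(b)a\rangle=0$ identically, and likewise for $\tilde\Omega$.

### 2.3 Global solution and comparison principle

From (2.8) and its mirror image,

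$$\partial_v(\sqrt\rho\,|a|)\le\tfrac12|\theta_u|\sqrt\rho\,|Lb|,\qquad
\partial_u(\sqrt\rho\,|b|)\le\tfrac12|\theta_v|\sqrt\rho\,|La| .\tag{2.9}$$

The characteristic problem for the semilinear system (2.7) has a unique smooth local solution, which continues as long as it stays bounded. Since (2.9) is linear, Gronwall's lemma bounds $a$ and $b$ on every compact rectangle in $\mathcal F$ based at the origin.

The frame and the gauge potentials are recovered by integration, their integrability conditions being contained in (2.7). We define $M$ by (2.6). Using (2.8), the left side $\mathcal C$ of (2.5) obeys $\partial_v\mathcal C=-\theta_v\mathcal C$. It therefore vanishes, as does its mirror image. *The collision thus has a unique smooth solution on all of $\mathcal F$.*

To study $\Sigma$ we introduce

$$A=a/\theta_u,\qquad B=b/\theta_v,\qquad D_r=\rho\,\partial_r,\qquad D_s=\rho\,\partial_s .$$

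Since $\partial_v\theta_u=-\theta_u\theta_v$, the system (2.7) becomes

$$D_sA=\tfrac12(LB-A)-\Omega(B)A,\qquad D_rB=\tfrac12(LA-B)-\tilde\Omega(A)B.\tag{2.10}$$

The natural curvature scale is $N=-(\nabla\log\rho)^2=2e^M\theta_u\theta_v$. In terms of it, the two-dimensional metric is $-4\,dr\,ds/(\rho^2N)$, and the constraints read

$$D_r\log N=1+\tfrac1d+|A|^2,\qquad D_s\log N=1+\tfrac1d+|B|^2 .\tag{2.11}$$

Hence $\rho^{1+1/d}N$ is non-decreasing along every causal curve. Since $d\tau\le|d\rho|/(\rho\sqrt N)$, every observer who has crossed both fronts reaches a point of $\Sigma$ in finite proper time, with $N\to\infty$.

Our main tool is a comparison with the linear system

$$D_s\bar A=\tfrac12(\bar B-\bar A),\qquad D_r\bar B=\tfrac12(\bar A-\bar B).\tag{2.12}$$

Consider a region bounded in the past by null lines or by a line of constant $\rho$. *If $|A|\le\bar A$ where the lines of constant $r$ enter it, and $|B|\le\bar B$ where the lines of constant $s$ enter it, then both inequalities hold throughout.* Indeed, $|\theta_u|\bar A$ and $|\theta_v|\bar B$ satisfy (2.9) with equality and with $L=1$, and the associated Volterra system has a positive kernel.

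We shall use three solutions of (2.12), the last two being those of Szekeres [2]:

$$(\bar A,\bar B)=(1,1),\quad (w,1/w),\quad (1/z,z),\qquad w=\sqrt{\frac s{1-r}},\quad z=\sqrt{\frac r{1-s}} .\tag{2.13}$$

Note that $w=z=1$ on $\Sigma$. In the variables $u,v$, the corresponding comparison functions are bounded at the fronts in all cases below.

### 2.4 Behaviour near the focusing surface

Let $P\in\Sigma$ and write $R_4=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$. In Appendix A we prove the following version of Ringström's asymptotic velocity theorem [16].

*As $P$ is approached from within its causal past, $|A|$ and $|B|$ tend to a common finite limit $\epsilon(P)$. Any sequence of points approaching $P$ in this way has a subsequence along which the metric, multiplied by $N$, converges smoothly to a Kasner metric with exponents*

$$p_0=1-\frac1\kappa,\qquad p_i=\frac{q_i}\kappa,\qquad \kappa=\frac12\Big(1+\frac1d+\epsilon^2\Big).\tag{2.14}$$

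*Here $p_0$ refers to the direction of propagation, and the $q_i$ are the limiting eigenvalues of $\chi_u/\theta_u$. They satisfy*

$$\sum q_i=1,\qquad \sum q_i^2\le\frac1d+\epsilon^2,\tag{2.15}$$

*with equality in the absence of scalars.*

The curvature operator of a Kasner metric is diagonal, with sectional curvature $q_iq_jN$ in the transverse plane $(ij)$. Thus $R_4$ is a sum of squares, and along the subsequence

$$\lim R_4/N^2\ \ge\ 4\sum_{i<j}q_i^2q_j^2 .\tag{2.16}$$

The right side vanishes only for $q=(1,0,\dots,0)$, the pattern of a Killing horizon [6]. To prove that $P$ is singular, it suffices to exclude this pattern. We shall do so in two different ways.

## 3. Collisions of maximally supersymmetric waves

### 3.1 Relative orientation

Behind its front, the BFHP wave is

$$\gamma_{ij}=\cos^2u\;\delta_{ij},\qquad F_u=2\,(e^{1234}+e^{5678}),\tag{3.1}$$

where $e^i=\cos u\,dx^i$. It selects a four-plane $\Pi\subset\mathbb R^8$. The opposite wave has an anti-self-dual $F_v$ and selects another four-plane $\Pi'$. The amplitudes can be absorbed by rescaling $u$ and $v$, but the four angles between $\Pi$ and $\Pi'$ remain. The ansatz of [10] is the case $\Pi=\Pi'$.

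Similarly, a KG wave selects a three-plane $\Pi\subset\mathbb R^9$. It has $\gamma=\cos^22u$ on $\Pi$, $\gamma=\cos^2u$ on $\Pi^\perp$, and $F_u\propto{\rm vol}_\Pi$.

More generally, we allow each wave an arbitrary profile invariant under the group $SO(n)\times SO(d-n)$ of its own $n$-plane. The metric has one scale factor on $\Pi$ and one on $\Pi^\perp$. The flux is a combination of ${\rm vol}_\Pi$ and, if $d=2n$, of ${\rm vol}_{\Pi^\perp}$. In type IIB we have $n=4$, the three-forms vanish, and the axion and dilaton are arbitrary. In eleven dimensions $n=3$.

When $\Pi\neq\Pi'$, the collision in general retains none of the rotational symmetry in the planes $\Pi,\Pi'$. However, Jordan's theorem on principal angles [18] provides an orthogonal decomposition

$$\mathbb R^d=W_1\oplus\dots\oplus W_n\oplus Z,\qquad\dim W_I=2,\tag{3.2}$$

in which each $W_I$ contains a line of $\Pi$ and a line of $\Pi'$. The space $Z$ is absent if $d=2n$, and is three-dimensional if $D=11$. Each $W_I$ then also contains a line of $\Pi^\perp$ and a line of $\Pi'^\perp$. Both incoming waves therefore have the following properties:

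- (a) $\gamma$ is block diagonal, and proportional to the identity on $Z$.
- (b) The flux has exactly one leg in each $W_I$, apart from a possible multiple of ${\rm vol}_Z$.
- (c) The blocks $W_I$ all have the same area.

We call a collision *balanced* if both waves satisfy (a)–(c) for the same decomposition. Nothing else about the waves will be used.

These properties persist throughout $\mathcal F$. For $d=2n$, (a) and (b) express invariance under the $n$ symmetries which reverse one $W_I$ together with the sign of the flux. For $D=11$, they express invariance under $SO(3)$ acting on $Z$ and under the reversal of any two $W_I$. In both cases they follow from uniqueness of the solution. So does the vanishing of the type IIB three-forms.

Property (c) is dynamical. Let $\ell_I$ be the logarithm of the area of $W_I$, and take the trace of (2.3) over this block. If $F_u$ and $F_v$ have exactly one leg in $W_I$, then

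$$\sum_{i\in W_I}\langle\iota_iF_u,\iota_iF_v\rangle=\langle F_u,F_v\rangle ,$$

while the scalars and the component along ${\rm vol}_Z$ have no leg there. The source (2.4) therefore has the same trace on every block, and

$$\partial_u\big(\rho\,\partial_v(\ell_I-\ell_J)\big)+\partial_v\big(\rho\,\partial_u(\ell_I-\ell_J)\big)=0 .$$

This linear equation has vanishing data on both axes, so $\ell_I=\ell_J$ everywhere.

### 3.2 The singularity

It follows that $\chi_u/\theta_u$ has the same trace on each $W_I$. For $d=2n$ this trace is $1/n$, so every block contains an eigenvalue $q_i\ge1/d$.

For $D=11$, call the common trace $c$ and the triple eigenvalue on $Z$ $c'$. Then $c+c'=1/3$. Either $c'\ge1/6$, or each of the three blocks contains an eigenvalue larger than $1/12$.

Provided $n\ge2$, at least two of the $q_i$ thus exceed $1/(2d)$ in every case. Combining (2.11) and (2.16) gives our main result.

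**Result 1.** *In a balanced collision with $n\ge2$, along every causal curve ending at any point $P\in\Sigma$,*

$$\liminf\frac{R_4}{N^2}\ge\frac1{4d^4},\qquad R_4=\rho^{-2(1+1/d+\epsilon(P)^2)+o(1)}\to\infty .\tag{3.3}$$

*This applies to two BFHP waves, to two KG waves, and to any two $SO(n)\times SO(n)$ symmetric waves in $2n+2\ge6$ dimensions, in any relative orientation.*

The second formula also uses the boundedness of $R_4/N^2$, which follows from section 2.4. No genericity assumption is involved, and there are no exceptional points on $\Sigma$. In particular, no observer can cross $\Sigma$ in a $C^2$ extension. For $n=1$ there is a single block, and the argument fails, as it must in view of [3].

### 3.3 Higher-dimensional Khan-Penrose and Bell-Szekeres solutions

We can now locate exactly the singularities estimated in [10]. The Khan-Penrose problem has scale factors $1\pm u$ and $1\pm v$, and the Bell-Szekeres problem has scale factors $\cos u$ and $\cos v$. Their singular surfaces are, respectively,

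$$(1-u^2)^n+(1-v^2)^n=1,\qquad\cos^{2n}u+\cos^{2n}v=1 .\tag{3.4}$$

Each is a single space-like curve in the $(u,v)$ plane joining the two folds. If $\Delta$ is the distance in $u$ from the fold, they behave as

$$v\simeq(2\Delta)^{n/2}/\sqrt n,\qquad v\simeq\Delta^n/\sqrt n .$$

The critical exponent of the Bell-Szekeres problem is therefore exactly $n$. It replaces the fourth-order estimates $3,3,5$ obtained from $R_4$ for $n=2,3,4$. Since $\gamma$ is positive definite throughout $\mathcal F$, the translations $\partial_i$ have no Killing horizon in front of the singularity.

The strength of the singularity can also be bounded. For the wave $\gamma=\cos^2u\,\delta$ we have $|a|^2=d$ and $\theta_u=-d\tan u$. Using $r=1-\cos^du\le\frac d2\sin^2u$,

$$|A(r,0)|^2=\frac{\cot^2u}d\le\frac1{2r}.\tag{3.5}$$

Comparison with (2.13) then gives, throughout $\mathcal F$,

$$|A|\le\frac{w+1/z}{\sqrt2},\qquad|B|\le\frac{1/w+z}{\sqrt2},\tag{3.6}$$

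and so $\epsilon\le\sqrt2$ on $\Sigma$. In Appendix B we show that, in ten dimensions, $\epsilon$ tends to zero at the folds. This yields the following.

**Result 2.** *For two BFHP waves in any relative orientation, $R_4=\rho^{-\nu(P)+o(1)}$ with $9/4\le\nu(P)\le25/4$. As $P$ tends to either end of $\Sigma$, $\nu\to9/4$ and*

$$(p_0,p_1,\dots,p_8)\to\Big(-\frac79,\ \frac29,\dots,\frac29\Big).\tag{3.7}$$

These are the exponents of the ten-dimensional Schwarzschild singularity. The limit retains no memory of the angles between the two fluxes.

## 4. Arbitrary perturbations of the BFHP wave

### 4.1 General set-up

We now drop all symmetry assumptions on the second wave, which may involve every bosonic field with any polarization. Of the first wave we require only that it *focus isotropically*:

$$A(r,0)\to0\qquad\text{as }r\to1 .\tag{4.1}$$

This holds for the BFHP wave by (3.5). It holds more generally for any conformally flat wave with bounded field strengths, since $a$ is then bounded while $\theta_u\to-\infty$.

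Suppose that $b(0,v)$ vanishes to finite order $m\ge0$ at the front, and set $\alpha=2m+2$. Impulsive gravitational waves and flux shocks have $\alpha=2$, and gravitational shocks have $\alpha=4$. If $|b|^2\simeq c\,v^{\alpha-2}$, the constraint gives

$$\theta_v\simeq-\frac{c\,v^{\alpha-1}}{\alpha-1},\qquad s\simeq\frac{c\,v^\alpha}{\alpha(\alpha-1)} .$$

The amplitude $c$ then cancels in the combination

$$\lim_{s\to0}\,s\,|B(0,s)|^2=1-\frac1\alpha\equiv k^2 .\tag{4.2}$$

### 4.2 A threshold for singularity formation

Fix $\eta>0$, and choose $r_1<1$ such that $|A(r,0)|\le\eta$ for $r\ge r_1$. Integrating (2.9) from $r=0$ to $r_1$ gives

$$\rho^{-1/2}|B|(r_1,s)\le(1-s)^{-1/2}|B(0,s)|+\frac12\int_0^{r_1}\rho^{-3/2}|A|\,dr .$$

The integral stays bounded as $s\to0$, because $|A|\,dr=\rho\,|a|\,du$. By (4.2), there is an $s_1\in(0,1-r_1)$ such that $|B|\le(k+\eta)/w$ on the segment $r=r_1$, $0<s\le s_1$.

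We apply the comparison principle on $r\ge r_1$, $s\le s_1$ with

$$\bar A=\eta+(k+\eta)\,w,\qquad\bar B=\eta+(k+\eta)/w .$$

This gives $\epsilon\le k+2\eta$ on the part of $\Sigma$ with $s\le s_1$. By (2.15), we have there

$$\sum q_i^2\le\frac1d+(k+2\eta)^2=1+\frac1d-\frac1\alpha+O(\eta),$$

which is smaller than $1$ when $\alpha<d$ and $\eta$ is small. Finally $\sum_{i<j}q_iq_j=\frac12(1-\sum q_i^2)$, so (2.16) and the Cauchy–Schwarz inequality give

$$\liminf\frac{R_4}{N^2}\ge\frac2{d(d-1)}\Big(\frac1\alpha-\frac1d-O(\eta)\Big)^2>0 .$$

**Result 3.** *Let an isotropically focusing wave collide with any plane wave whose front has $\alpha<D-2$. Then $R_4\to\infty$ along every causal curve ending on a segment of $\Sigma$ adjacent to the fold of the first wave.*

For the BFHP wave this covers $\alpha=2,4,6$, for any field content and arbitrarily small amplitude. In four dimensions the condition cannot be met, since $\alpha\ge2$. The Bell-Szekeres solution sits exactly at the threshold $\alpha=D-2$, whereas in higher dimensions flux shocks lie strictly below it.

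### 4.3 An exact solution at the threshold

The bound on $\alpha$ in Result 3 cannot be improved. Take $d=8$, a diagonal metric, and a dilaton $\phi$ normalized by $R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi$. Equations (2.10) then reduce to copies of (2.12), and solutions may be superposed as in [6, 13]. We choose

$$A=\Big(\xi w,\ \frac{1-1/z}{\sqrt2}\Big),\qquad B=\Big(\frac\xi w,\ \frac{1-z}{\sqrt2}\Big),\qquad\xi={\rm diag}(1,0,\dots,0)-\frac1d ,$$

where the two entries are the shear and the dilaton. Integrating these and (2.11), with $\zeta=r-s$ and $G=(\sqrt{1-r}+\sqrt s)^2$, we find

$$ds^2=e^{-\Lambda}(-d\rho^2+d\zeta^2)+\rho^2G^{-2+2/d}dx_1^2+G^{2/d}\sum_{j\ge2}dx_j^2,\tag{4.3}$$

$$e^\Lambda=\frac{[s(1-r)]^{1-1/d}\sqrt{r(1-s)}}{(\sqrt r+\sqrt{1-s})^2},\qquad\phi=\sqrt2\,\log(\sqrt r+\sqrt{1-s}).$$

The condition $M=0$ on the axes gives

$$\frac{dr}{du}\propto\frac{\sqrt r\,(1-r)^{1-1/d}}{(1+\sqrt r)^2},\qquad\frac{ds}{dv}\propto\frac{s^{1-1/d}}{\sqrt{1-s}} .$$

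Thus $\sqrt r$ and $s^{1/d}$ are smooth in $u\ge0$ and $v\ge0$, and both waves are admissible. The first is conformally flat and obeys (4.1). The second has $\alpha=d$.

The reflection $\rho\to-\rho$ at fixed $\zeta$ exchanges $s\leftrightarrow1-r$ and $r\leftrightarrow1-s$. Hence $G$, $\Lambda$ and $\phi$ are analytic in $(\rho^2,\zeta)$ near $\Sigma$. Moreover $e^\Lambda G^{-2+2/d}$ takes a constant value $\kappa_0^2$ on $\Sigma$. In the coordinates $\rho\cosh\kappa_0x_1$ and $\rho\sinh\kappa_0x_1$, the solution therefore extends analytically, and $\Sigma$ is a Killing horizon.

The dilaton of the second wave diverges at its own fold. This is immaterial here, since its profile can be changed for $s>s_1$ without affecting the solution near the first fold.

## 5. Discussion

We have shown that the collision of two maximally supersymmetric plane waves in ten or eleven dimensions always ends in a space-like curvature singularity, met by every observer who has crossed both fronts. A horizon requires a single transverse direction to collapse. For two such waves this is prevented by the equality of the areas in (3.2). For a sufficiently sharp wave hitting a BFHP wave, it is prevented near the fold because the front cannot supply enough shear.

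Several questions remain. We have not obtained the BFHP collision in closed form, nor its Kasner exponents away from the ends. The example (4.3) shows that the threshold is sharp among isotropically focusing waves, but it does not decide whether the BFHP wave itself can form a horizon with some partner having $\alpha\ge8$. The time-like singularities suggested in [10] lie behind the folds, outside $\mathcal F$, and we make no claim about them. Finally, our analysis assumes exact plane symmetry and classical supergravity. By (3.3), the curvature reaches the string or Planck scale before $\Sigma$, where corrections must be taken into account.

## Appendix A. The Kasner limit

Let $P=(r_0,s_0)\in\Sigma$, and let

$$J=\{r\le r_0,\ s\le s_0,\ 0<\rho\le t_0\},\qquad t_0<\min(r_0,s_0).$$

This set stays away from the fronts.

### A.1 Bounds

Let $\mu(t)$ be the maximum of $|A|$ and $|B|$ on the slice $\rho=t$ of $J$. By comparison with constants, $\mu(t)$ does not increase as $t$ decreases. We define $\epsilon(P)=\lim_{t\to0}\mu(t)$.

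From (2.10) and the identity $D_sD_r=(D_r+1)D_s-D_r$, induction gives

$$D_s(D_r^lA)=-\Big(l+\frac12+\Omega(B)\Big)D_r^lA+\mathcal P_l ,$$

where $\mathcal P_l$ is a polynomial in $B$ and in the $D_r^jA$ with $j<l$. Since $\Omega$ is antisymmetric, a bound $|\mathcal P_l|\le C$ implies

$$D_s|D_r^lA|\le-(l+\tfrac12)|D_r^lA|+C .$$

By induction, each $D_r^lA$ is bounded on $J$, and so is each $D_s^lB$. The other derivatives are expressed through these by (2.10).

### A.2 The limiting solution

Take points $Q_j\to P$ in $J$, put $t_j=\rho(Q_j)$, and use the coordinates

$$X=(r_0-r)/t_j,\qquad Y=(s_0-s)/t_j .$$

Equations (2.10) are invariant under this rescaling. By the Arzelà–Ascoli theorem, a subsequence converges, smoothly on compact sets, to a solution on the quadrant $X,Y\ge0$, $X+Y>0$. For this limit, the maximum of $|A|$ and $|B|$ equals $\epsilon$ on *every* slice. If $\epsilon=0$, the limit is $A=B=0$.

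Otherwise, choose a point $Q$ where the maximum is attained, say by $|A|$. The function $h=\epsilon^2-|A|^2\ge0$ obeys

$$D_sh=|A|^2-\langle A,LB\rangle\ge-h .$$

So $h/\rho$ is non-decreasing in $s$, and $h$ vanishes on the whole past ray of constant $r$ through $Q$. On that ray $\langle A,LB\rangle=\epsilon^2$. This forces $A=B$ to lie in the eigenspace $L=1$, with $|B|=\epsilon$.

We repeat the argument for $B$ along the past rays of constant $s$ starting on this ray. They fill the past of $Q$. Since $Q$ may be taken on a slice arbitrarily close to the corner, it follows that

$$A=B=LB,\qquad|A|=\epsilon$$

on the whole quadrant. As the sequence $Q_j$ was arbitrary, $|A|$ and $|B|$ tend to $\epsilon$ at $P$.

### A.3 The limiting metric

Multiply the metric by $N(Q_j)$, and change the $x^i$ linearly so that the transverse metric is the identity at $Q_j$. By (2.11) and the bounds of A.1, these metrics converge smoothly along a subsequence.

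In the limit all fluxes with $p\ge1$ vanish, so that $S_{ij}=0$. Since $A=B$, $\gamma$ depends on $\rho$ only. Equation (2.3) then makes $\rho\,\gamma^{-1}\partial_\rho\gamma$ constant, so $\gamma={\rm diag}(\rho^{2q_i})$. Equation (2.11) gives $N\propto\rho^{-2\kappa}$.

With proper time $\tau\propto\rho^\kappa$, this is the Kasner metric (2.14). The shear part of $A$ has eigenvalues $q_i-1/d$, which gives (2.15).

## Appendix B. The ends of the BFHP singularity

Here only the metric and the five-form are excited, and $L$ is the projection onto the shear. We treat the fold at $r=1$; the other is symmetric. Write $\lambda=1-r$, so that $\lambda=\cos^8u$.

### B.1 Transport along the front

On $v=0$ we have $\theta_v=0$, $\sigma_u=0$, and $F_u$ is given by (3.1). Equations (2.3), (2.4) and the antisymmetry of $\tilde\Omega$ give

$$\partial_u(\sqrt\rho\,\sigma_v)=-T(\sqrt\rho\,F_v),\qquad\partial_u(\sqrt\rho\,F_v)=T^*(\sqrt\rho\,\sigma_v),$$

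where $T^*\sigma=\sigma_{ij}\,e^j\wedge\iota_iF_u$.

Under $SO(4)\times SO(4)$, the shear splits into the representations $(1,1)$, $(4,4)$ and $(9,1)\oplus(1,9)$. On each of them $TT^*$ is a number, which we compute on a representative:

| $\sigma$ | $T^*\sigma$ | $TT^*$ |
|---|---|---|
| ${\rm diag}(1_4,-1_4)$ | $8(e^{1234}-e^{5678})$ | $16$ |
| $\sigma_{15}=\sigma_{51}=1$ | $2(e^{5234}+e^{1678})$ | $4$ |
| traceless in each block | $0$ | $0$ |

The second BFHP wave has $\sigma_v=0$ at $u=0$, and the derivative of $\sqrt\rho\,\sigma_v$ lies in the image of $T$. Hence, for any orientation,

$$\sqrt\rho\,\sigma_v(u,0)=c_1\sin4u+c_2\sin2u=O(\cos u),$$

with constant matrices $c_1,c_2$. The second wave thus arrives at the focus as pure flux.

Let $B_\sigma=LB$ and $y=\sqrt{s/\rho}\,|B_\sigma|$. Since $s\simeq4v^2$, we have $y\to\frac14|\sqrt\rho\,\sigma_v|$ as $s\to0$. Together with (3.5), this gives, for $\lambda\le1/2$,

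$$y(\lambda,0)\le C\lambda^{1/8},\qquad|A(\lambda,0)|\le C\lambda^{1/8}.\tag{B.1}$$

### B.2 Estimate near the fold

Let $P$ be the point $\lambda=s=\delta$. Fix $0<t<1$ and $\lambda_1\le1/2$, take $\delta<\lambda_1/2$, and consider

$$\mathcal U=\{\delta\le\lambda\le\lambda_1,\ 0\le s\le\delta,\ \rho\ge t\delta\}.$$

On $\mathcal U$ we have $\rho\le\lambda\le(1+1/t)\rho$. Below, $C$ denotes constants depending at most on $t$ and the orientation. Let $\bar y(\lambda)$ be the supremum of $y$ over $s$ in $\mathcal U$.

Integrating the first inequality in (2.9), which reads $\partial_s(\rho^{-1/2}|A|)\le y/(2\rho\sqrt s)$, gives

$$|A|\le C\lambda^{1/8}+C\sqrt{\delta/\lambda}\;\bar y(\lambda).\tag{B.2}$$

Next, (3.6) implies $|B|\le\sqrt2/w$. Projecting the second equation in (2.10) onto the shear,

$$D_r|B_\sigma|\le-\tfrac12|B_\sigma|+C|A|/w,\qquad\text{hence}\qquad\partial_ry\le C|A|/\lambda .$$

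Inserting (B.2),

$$\bar y(\lambda)\le\bar y(\lambda_1)+C\int_\lambda^{\lambda_1}\Big(\lambda'^{1/8}+\sqrt{\delta/\lambda'}\;\bar y(\lambda')\Big)\frac{d\lambda'}{\lambda'} .$$

Since $\int_\delta^\infty\sqrt{\delta/\lambda'}\,d\lambda'/\lambda'=2$, Gronwall's lemma gives $\bar y\le C(\bar y(\lambda_1)+\lambda_1^{1/8})$. As $\delta\to0$, $\bar y(\lambda_1)$ tends to $y(\lambda_1,0)$. By (B.1) and (B.2),

$$\limsup_{\delta\to0}\ \sup_{\mathcal U}|A|\le C\lambda_1^{1/8}.$$

It remains to bound $B$. On $\lambda=\lambda_1$, (3.6) gives $\rho^{-1/2}|B|\le2/\sqrt s$. Integrating the second inequality in (2.9) from there,

$$|B|\le2\sqrt{\rho/s}+\sup_{\mathcal U}|A| .$$

On the slice $\rho=t\delta$ of the past of $P$ we have $s\ge(1-t)\delta$. By comparison with constants, $\epsilon(P)$ is at most the maximum of $|A|$ and $|B|$ on this slice. Therefore

$$\limsup_{\delta\to0}\epsilon(P)\le2\sqrt{\frac t{1-t}}+C\lambda_1^{1/8}.$$

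Letting first $\lambda_1\to0$ and then $t\to0$ shows that $\epsilon(P)\to0$. By (2.15), $q_i\to1/8$, and (2.14) with $\kappa\to9/16$ gives (3.7).
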